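\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Viterbo's Inequality and Rotational Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study convex bodies in the phase space of $k$ particles in $\R^n$ that are invariant under $O(n)$. Such bodies are centrally symmetric, so the symmetric Viterbo conjecture predicts that their systolic ratio is at most $1$. The known general bound grows exponentially with $n$. We prove a bound that depends only on $k$.

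We do not obtain the conjectured bound $1$. We show that this bound, even in the limit $n\to\infty$, would imply Viterbo's inequality for all convex bodies, symmetric or not, that satisfy a one-sided curvature condition. It would also imply that the orthant has the least solid angle among self-dual cones.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Ekeland-Hofer-Zehnder capacity} $c(K)$ of a convex body $K\subseteq\R^{2N}$ is the least action of a closed characteristic on its boundary\footnote{If the boundary is not smooth, one allows generalized characteristics, or equivalently extends $c$ by continuity.}. The \emph{systolic ratio} of $K$ is
$$\sys(K)=\frac{c(K)^N}{N!\,\Vol(K)},$$
which equals $1$ for a ball. Viterbo conjectured that $\sys(K)\leq 1$ for every convex body \cite{viterbo}. Artstein-Avidan, Milman and Ostrover proved that $\sys(K)\leq A^N$ for a universal constant $A$ \cite{amo}. Haim-Kislev and Ostrover found a counterexample to the conjecture \cite{hko}, and its powers show that the systolic ratio can indeed grow exponentially.

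The counterexample is not centrally symmetric. The \emph{symmetric Viterbo conjecture}, that $\sys(K)\leq 1$ whenever $K=-K$, is open (see e.g. \cite{tz}). It contains the symmetric Mahler conjecture \cite{ako}, and it was recently proven for Lagrangian products of symmetric bodies \cite{openai,tz}. Viterbo's inequality is also known for bodies invariant under the Hopf circle action and for monotone toric domains \cite{ghr,cgh}, and for bodies $C^2$-close to a ball \cite{abe}. Other symmetries are studied in \cite{or,mrv,ct}.

Here we consider the symmetry of the $k$-body problem: the diagonal action of $O(n)$ on $T^*(\R^n)^k=\R^{2N}$, where $N=kn$. This group contains $-1$ but not the Hopf circle, and for $k\geq 2$ it does not force the characteristic flow of an invariant body to be integrable. We write a point as a $2k\times n$ matrix $X$ with rows $q_1,\ldots,q_k,p_1,\ldots,p_k$. If $X$ has rank $2k$, then the non-zero eigenvalues of its angular momentum $\sum q_j\wedge p_j\in\mathfrak{so}(n)$ are $\pm i\nu_1(X),\ldots,\pm i\nu_k(X)$ with $\nu_1\geq\cdots\geq\nu_k>0$. The functions $\nu_j$ are the action coordinates of Guillemin and Sternberg \cite{gs}. Our main result is the following.

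\begin{theorem}\label{main}
For every $k\geq1$ there are constants $C_k$ and $n_k$ such that every $O(n)$-invariant convex body $K\subseteq T^*(\R^n)^k$ has the following properties.
\begin{enumerate}
\item $\sys(K)\leq C_k$.
\item Suppose that $n\geq n_k$ and let $X$ maximize $\det(XX^T)$ on $K$. If $\nu_1(X)/\nu_k(X)>1+C_k/\sqrt n$, then $\sys(K)\leq 1$.
\end{enumerate}
\end{theorem}

By (1), these bodies satisfy
$$c(K)\leq\left(1+O_k(1/n)\right)\left(N!\,\Vol(K)\right)^{1/N},$$
so Viterbo's inequality holds for them with an asymptotically sharp constant. There is no assumption of smoothness, product structure or closeness to a ball.

Theorem \ref{main} falls short of the symmetric Viterbo conjecture, even for $O(n)$-invariant bodies, since we do not prove that the bound in (1) can be taken to be $1$. Our second result shows what that would entail. Let $\rho(k,n)$ be the supremum of the systolic ratios of $O(n)$-invariant convex bodies in $T^*(\R^n)^k$.

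\begin{theorem}\label{transfer}
Let $m\leq k(k+1)/2$.
\begin{enumerate}
\item Let $M\subseteq\C^m$ be a convex body with $0$ in its interior and $c(M)=\pi$, and let $g_M$ be its gauge function. If $g_M(w)^2-\frac12|w|^2$ is convex, then
$$\liminf_{n\to\infty}\rho(k,n)\geq\sys(M).$$
\item Let $\Gamma\subseteq\R^m$ be a closed convex cone that contains its dual cone, and let $\gamma(\Gamma)$ be its standard Gaussian measure. Then
$$\liminf_{n\to\infty}\rho(k,n)\geq 2^{-m}/\gamma(\Gamma).$$
\end{enumerate}
\end{theorem}

Neither $M$ nor $\Gamma$ is assumed to have any symmetry. Thus a body $M$ as in (1) that violates Viterbo's inequality, or a self-dual cone whose solid angle is less than that of the orthant, would disprove the symmetric conjecture. Minimizing the solid angle of a self-dual cone is the Blaschke-Lebesgue problem for spherical bodies of constant width $\pi/2$; to our recollection it was raised by Kalai in connection with Schramm's problem on bodies of constant width.

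Both proofs rest on Clarke's dual action principle \cite{clarke}. The idea of maximizing a determinant over an invariant body is due to Lewis \cite{lewis}. For large $n$ the volume of $K$ concentrates near the orbit of the maximizer, and we show that if $K$ is thin there, then its capacity is smaller by enough to compensate.

Section 2 recalls Clarke's principle and gives a formula for the volume of an invariant body. Theorem \ref{main} is proven in Section 3 and Theorem \ref{transfer} in Section 4. Section 5 contains examples.

\section{Capacity and Volume of Invariant Bodies}

\subsection{Basic Definitions}

Let $d=2k$ and let $E$ be the space of real $d\times n$ matrices, with inner product $\langle X,Y\rangle=\tr(XY^T)$ and norm $|\cdot|$. Left multiplication by
$$J=\begin{pmatrix}0&-I_k\\ I_k&0\end{pmatrix}$$
is a complex structure on $E$, and $\omega(X,Y)=\langle JX,Y\rangle$. The group $O(n)$ acts on the right and $Sp(d,\R)$ acts on the left. Unless stated otherwise we assume $n\geq d$, and we identify a $d\times d$ matrix $X$ with $(X\ 0)\in E$. Two elements of $E$ lie in the same $O(n)$-orbit if and only if they have the same Gram matrix $XX^T$.

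Let $\s$ be the space of traceless symmetric $d\times d$ matrices and let $\ell=\dim\s$. There is an orthogonal decomposition $\s=\s_+\oplus\s_-$ into the matrices that commute and anticommute with $J$, and we write $u=u_++u_-$ accordingly. Left multiplication by $J$ makes $\s_-$ a complex vector space of dimension $k(k+1)/2$.

We write $h_K$, $g_K$ and $K^\circ$ for the support function, gauge function and polar of $K$. We write $B\subseteq E$ for the ball of radius $\sqrt d$, which has capacity $\pi d$. The letter $C$ and the constants implicit in $O(\cdot)$ depend only on $k$ and may change from line to line.

\subsection{Clarke's Dual Action Principle}

Let $\av$ denote the average over $\R/2\pi\mathbb{Z}$, and put $\|v\|^2=\av|v|^2$. For a function $v(t)=\sum_j e^{jJt}v_j$ with values in a Hermitian vector space, let
$$\A(v)=\sum_{j\neq0}\frac{|v_j|^2}{j}.$$
If $v=\dot z$ for a closed curve $z$, then $\pi\A(v)=\frac12\int\omega(z,\dot z)\,dt$ is the action of $z$. The quadratic form $\A$ is weakly continuous on bounded subsets of $L^2$, and the associated bilinear form satisfies
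\begin{equation}\label{bilinear}
|\A(v,v')|\leq\|v\|\,\|v'\|\quad\text{and}\quad|\A(v,v')|\leq2\,(\av|v|)\,\|v'\|.
\end{equation}
The second bound holds because $|v_j|\leq\av|v|$ and $\sum_{j\neq0}j^{-2}<4$. We use Clarke's principle in the following form (see \cite{clarke,ao,ak}).

\begin{theorem}\label{clarke}
Let $K$ be a convex body with $0$ in its interior. Every bounded measurable $v$ with $\av v=0$ satisfies
$$c(K)\,\A(v)\leq\pi\left(\av h_K(v)\right)^2.$$
Moreover, $\pi/c(K)$ is the supremum of $\A(v)$ over those $v$ with $\av v=0$ that take values in $K^\circ$.
\end{theorem}

We say that $v$ is \emph{antiperiodic} if $v(t+\pi)=-v(t)$. The reduction to antiperiodic functions in the next lemma is standard (cf. \cite{ak}).

\begin{lemma}\label{generators}
Let $\mathcal{Y}=-\mathcal{Y}$ be a bounded spanning subset of $E$, let $\phi$ be an even function on $\mathcal{Y}$ bounded between two positive constants, and let
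$$K=\left\{X\in E\colon\langle Y,X\rangle\leq\phi(Y)\text{ for all }Y\in\mathcal{Y}\right\}.$$
Let $a>0$. If $a\,\A(v)\leq\pi(\av\phi(v))^2$ for every antiperiodic step function $v$ with values in $\mathcal{Y}$, then $c(K)\geq a$.
\end{lemma}

\begin{proof}
By Theorem \ref{clarke} we must show that $\A(\dot z)\leq\pi/a$ for every closed curve $z$ with $\dot z\in K^\circ$. Translate $z$ so that $z(0)=-z(\pi)$. One of the two halves of $z$ carries at least half of the action. Replacing the other half by the negative of this one, we may assume that $\dot z$ is antiperiodic.

The polar $K^\circ$ is the closed convex hull of the points $Y/\phi(Y)$. Hence $\dot z$ is a weak limit of antiperiodic step functions with values of this form, and we may assume that $\dot z$ is such a function. Suppose that $\dot z=Y_i/\phi(Y_i)$ on consecutive intervals of lengths $t_i$. Let $v=Y_i$ on consecutive intervals of lengths $bt_i/\phi(Y_i)$, where $b$ is chosen to make the total length $2\pi$. Then $v$ is antiperiodic, it is the velocity of a reparametrization of $bz$, and $\av\phi(v)=b$. Therefore $\A(\dot z)=\A(v)/b^2\leq\pi/a$.
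\end{proof}

\subsection{A Volume Formula}

\begin{lemma}\label{volume}
There are constants $V_n>0$ and probability densities $p_n$ on $\s$ such that every $O(n)$-invariant convex body $K\subseteq E$ satisfies
$$\Vol(K)=V_n\int_{\s}g_K\left(I+x/\sqrt n\right)^{-dn}p_n(x)\,dx.$$
As $n\to\infty$, $p_n$ converges locally uniformly and in $L^1$ to the density of the standard Gaussian measure $\gamma$.
\end{lemma}

\begin{proof}
The map $X\mapsto W=XX^T$ sends Lebesgue measure to a multiple of the measure $(\det W)^{(n-d-1)/2}dW$ on positive definite matrices \cite[Chapter 2]{muirhead}. In terms of $S=W^{1/2}$ this is a multiple of $(\det S)^{n-d}\Delta(S)\,dS$, where $\Delta(S)=\prod_{i<j}(s_i+s_j)$ and the $s_i$ are the eigenvalues of $S$. Note that $X\in K$ if and only if $S\in K$. Write $S=r(I+x/\sqrt n)$ with $x\in\s$ and integrate in $r$. This gives the formula, with $p_n$ proportional to
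$$\det(I+x/\sqrt n)^{n-d}\,\Delta(I+x/\sqrt n)$$
where $I+x/\sqrt n$ is positive definite, and zero elsewhere. This function converges locally uniformly to $\Delta(I)e^{-|x|^2/2}$. For $n\geq2d$ it is at most $Ce^{-|x|^2/C}$, since $\tr x=0$ and $\log(1+y)\leq y-y^2/C$ for $-1<y\leq d$. The lemma follows by dominated convergence.
\end{proof}

Since $g_B(I+\sigma)^2=1+|\sigma|^2/d$ for $\sigma\in\s$, the lemma gives
\begin{equation}\label{ball}
\Vol(B)\leq V_n\quad\text{and}\quad\lim_{n\to\infty}\frac{\Vol(B)}{V_n}=\int_{\s}e^{-|x|^2/2}\,d\gamma=2^{-\ell/2}.
\end{equation}

\section{The Uniform Bound}

\subsection{The Orbit of Maximal Determinant}

Let $K\subseteq E$ be an $O(n)$-invariant convex body and let $X_0$ maximize $\det(XX^T)$ on $K$. The action of $Sp(d,\R)$ preserves this determinant, the functions $\nu_j$ and the systolic ratio. By Williamson's theorem we may therefore assume that
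$$X_0X_0^T=D^2=\mathrm{diag}(\nu_1,\ldots,\nu_k,\nu_1,\ldots,\nu_k),\qquad\nu_j=\nu_j(X_0),$$
where $D$ is positive definite. After rescaling $K$ we may also assume that $\det D=1$. Note that $D$ commutes with $J$.

Let $L=D^{-1}K$. This is an invariant convex body with the same volume as $K$, and $I$ maximizes $\det(XX^T)$ on $L$. Since $L$ contains the convex hull of the orbit of $I$, which is the unit ball of the operator norm, we have
\begin{equation}\label{operator}
g_L(I)\leq1\quad\text{and}\quad g_L(X)\leq|X|\text{ for all }X\in E.
\end{equation}

Let $L_0$ be the set of $d\times d$ matrices in $L$ and let $h$ be its support function. Since $L$ is convex and invariant under changing the signs of the last $n-d$ columns, $L_0$ is also the orthogonal projection of $L$. Thus $h(Y)=h_K(D^{-1}Y)$ for all $d\times d$ matrices $Y$. Moreover $h(YR)=h(Y)$ for $R\in O(d)$. Differentiating the determinant along segments from $I$ shows that
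\begin{equation}\label{lewis}
\tr X\leq d\text{ for all }X\in L_0,\quad\text{so}\quad h(I)=d.
\end{equation}

Define $\delta$ by $c(K)=\pi d\,e^{-\delta}$. Then
\begin{equation}\label{sys}
\sys(K)=e^{-kn\delta}\,\frac{\Vol(B)}{\Vol(L)}.
\end{equation}
By Theorem \ref{clarke}, every bounded antiperiodic $v$ with values in the $d\times d$ matrices satisfies
\begin{equation}\label{test}
\A(D^{-1}v)\leq\frac{e^{\delta}}{d}\left(\av h(v)\right)^2.
\end{equation}

\begin{lemma}\label{circle}
We have $d\leq\tr D^{-2}\leq de^\delta$. In particular $\delta\geq0$. If $\delta\leq1$, then $|D^{-2}-I|\leq C\sqrt\delta$.
\end{lemma}

\begin{proof}
The first inequality holds because $\det D=1$. The second is \eqref{test} for $v=e^{Jt}$, since $h(e^{Jt})=d$. The eigenvalues $y_i$ of $D^{-2}$ therefore satisfy
$$\sum_i(y_i-1-\log y_i)\leq d(e^\delta-1).$$
If $\delta\leq1$, then $y_i\leq de$, and $y-1-\log y\geq(y-1)^2/C$ for $0<y\leq de$.
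\end{proof}

\begin{remark}
The loop $t\mapsto e^{Jt}D^{-1}$ used here is an orbit of the circle action generated by $\nu_1+\cdots+\nu_k$ on the open dense set of matrices of rank $d$. This circle is a subgroup of the torus of \cite{gs}. Its orbits lie in $O(n)$-orbits, so every invariant function is constant along them, and it stands in for the missing Hopf symmetry.
\end{remark}

\subsection{Thickness Near the Orbit}

It remains to bound $\Vol(L)$ from below. We do this by perturbing the loop of Lemma \ref{circle}.

\begin{proposition}\label{thick}
There are constants $a,C>0$ depending only on $k$ with the following property. For every $s>0$ with $s\geq\delta$ there is a Euclidean ball $P\subseteq\s$ of radius $a\sqrt s$ such that
$$|\sigma|\leq\sqrt s\quad\text{and}\quad g_L(I+\sigma)\leq1+Cs\quad\text{for all }\sigma\in P.$$
\end{proposition}

\begin{proof}
We will choose a large constant $\Lambda\geq1$ and then a small constant $s_0\leq\Lambda^{-2}$, both depending only on $k$. If $s>s_0$, then by \eqref{operator} every $\sigma$ with $|\sigma|\leq\sqrt s$ satisfies $g_L(I+\sigma)\leq1+s/\sqrt{s_0}$. So we may assume that $s\leq s_0$. Put $\lambda=\Lambda\sqrt s$, so that $\sqrt s\leq\lambda\leq1$. In Steps 1--3 the constants do not depend on $\Lambda$.

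Consider the convex function and the convex set
$$\Phi(X)=d-\tr X+|X-I|^2,\qquad G=\{X\in L_0\colon\Phi(X)\leq s\}.$$
We claim that for every unit vector $u\in\s$ there is an $X\in G$ with $|\langle u,X\rangle|>\sqrt s/\Lambda$. Suppose that this fails for some $u$.

\medskip
\noindent\emph{Step 1: two supporting hyperplanes.} If $X\in L_0$ and $\Phi(X)>s$, then $I+\frac{s}{\Phi(X)}(X-I)\in G$, since $\Phi(I)=0$. As $\langle u,I\rangle=0$, it follows that $\lambda|\langle u,X\rangle|\leq\max\{s,\Phi(X)\}$ on $L_0$. By \eqref{lewis} we have $\Phi\geq0$ on $L_0$, so the two concave functions
$$X\mapsto\pm\lambda\langle u,X\rangle-\Phi(X)$$
are at most $s$ on $L_0$. Let $X_\pm=I+Z_\pm$ be their maximizers on $L_0$. Their gradients at these points are $Y_\pm=I\pm\lambda u-2Z_\pm$, so $h(Y_\pm)=\langle Y_\pm,X_\pm\rangle$. Since $I\in L_0$,
$$0\leq h(Y_\pm)-\tr Y_\pm=\pm\lambda\langle u,X_\pm\rangle-\Phi(X_\pm)-|Z_\pm|^2\leq s-|Z_\pm|^2.$$
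Thus $|Z_\pm|\leq\sqrt s$ and $h(Y_\pm)\leq\tr Y_\pm+s$.

\medskip
\noindent\emph{Step 2: a test loop.} Let $\chi(t)=\frac14(1+3\cos2t)\in[-1,1]$ and define
$$Y(t)=\frac{1+\chi}{2}\,Y_++\frac{1-\chi}{2}\,Y_-=I+\lambda\chi(t)u+Z(t),$$
so that $|Z(t)|\leq2\sqrt s$. The matrix $\kappa(t)=\frac38\lambda\sin(2t)\,Ju_+$ is antisymmetric. Let
$$v(t)=Y(t)\,e^{\kappa(t)}e^{Jt}.$$
This function is antiperiodic. By invariance and convexity of $h$,
$$h(v(t))=h(Y(t))\leq d+\tr Z(t)+s.$$
Put $\tau=\av\tr Z=O(\sqrt s)$. Since $\delta\leq s$, inequality \eqref{test} gives
\begin{equation}\label{upper}
\A(D^{-1}v)\leq d+2\tau+Cs.
\end{equation}

\medskip
\noindent\emph{Step 3: the action of the test loop.} Let $\epsilon=\lambda\sqrt s+\lambda^3$. Write $v=(I+W)e^{Jt}$ and $W_1=\lambda\chi u+\kappa$. Then $W=O(\lambda)$ and
$$W=W_1+Z+\lambda\chi u\kappa+\tfrac12\kappa^2+O(\epsilon).$$
Since $D^{-1}e^{Jt}$ has only the Fourier mode $j=1$,
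$$\A(D^{-1}v)=\tr D^{-2}+2\av\tr(D^{-2}W)+\A(D^{-1}We^{Jt}).$$
By Lemma \ref{circle}, the first term is at least $d$, and both $D^{-2}$ and $D^{-1}$ are $I+O(\sqrt s)$. Since $\tr W_1=\tr(u\kappa)=0$ and $\tr\kappa^2=-|\kappa|^2$, the second term is
$$2\tau-\av|\kappa|^2+O(\epsilon)=2\tau-\tfrac{9}{128}\lambda^2|u_+|^2+O(\epsilon).$$
By \eqref{bilinear}, the third term is $\A(W_1e^{Jt})+O(\epsilon)$. Using $u_\pm e^{Jt}=e^{\pm Jt}u_\pm$, we find
\begin{align*}
\lambda^{-1}W_1e^{Jt}&=\left(\tfrac14e^{Jt}+\tfrac9{16}e^{3Jt}+\tfrac3{16}e^{-Jt}\right)u_+\\
&\quad+\left(\tfrac38e^{Jt}+\tfrac14e^{-Jt}+\tfrac38e^{-3Jt}\right)u_-.
\end{align*}
As $u_+$ and $u_-$ are orthogonal,
$$\lambda^{-2}\A(W_1e^{Jt})=\left(\tfrac1{16}+\tfrac{27}{256}-\tfrac9{256}\right)|u_+|^2+\left(\tfrac9{64}-\tfrac1{16}-\tfrac3{64}\right)|u_-|^2.$$
Adding the three terms, we obtain
$$\A(D^{-1}v)\geq d+2\tau+\lambda^2\left(\tfrac1{16}|u_+|^2+\tfrac1{32}|u_-|^2\right)-C\epsilon.$$
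Comparing this with \eqref{upper} and dividing by $s$ gives
$$\Lambda^2/32\leq C\left(1+\Lambda+\Lambda^3\sqrt s\right).$$
This is false if $\Lambda$ is large and $s_0=\Lambda^{-6}$. The claim follows.

\medskip
\noindent\emph{Step 4: the ball $P$.} The orthogonal projection of $G$ to $\s$ is convex and contains $0$, so by the claim it has width at least $\sqrt s/\Lambda$ in every direction. By John's theorem it contains a ball $P$ of radius $\sqrt s/(2\ell\Lambda)$.

Let $\sigma\in P$ be the projection of $X\in G$, and write $X=(1+b)I+\sigma+\alpha$ with $\alpha$ antisymmetric. By \eqref{lewis} and $\Phi(X)\leq s$, we have $|b|\leq s$ and $|\sigma|,|\alpha|\leq\sqrt s$. Hence the point $Xe^{-\alpha}\in L$ equals $I+\sigma+O(s)$. By \eqref{operator}, $g_L(I+\sigma)\leq1+Cs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The systolic ratio is bounded in each fixed dimension \cite{viterbo}, so we may assume that $n$ is large in terms of $k$. Apply Proposition \ref{thick} with $s=\delta+1/n$ and let $\theta=1/(ns)\leq1$. By convexity of $g_L$ and \eqref{operator},
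$$g_L(I+\theta\sigma)\leq1+C/n\quad\text{for all }\sigma\in P.$$
As $\sigma$ ranges over $P$, the point $x=\sqrt n\,\theta\sigma$ ranges over a ball of radius $a(1+n\delta)^{-1/2}$ contained in the unit ball of $\s$. For large $n$ we have $p_n\geq1/C$ on the unit ball. By Lemma \ref{volume},
$$\Vol(L)\geq V_n\,(1+n\delta)^{-\ell/2}/C.$$
Together with \eqref{ball} and \eqref{sys}, this gives
\begin{equation}\label{final}
\sys(K)\leq C\,e^{-kn\delta}(1+n\delta)^{\ell/2}.
\end{equation}
Since $\delta\geq0$, the right side is bounded in terms of $k$.

\medskip
\noindent(2) If $n$ is large and $\sys(K)>1$, then $n\delta\leq C$ by \eqref{final}. Lemma \ref{circle} then gives $|D^{-2}-I|\leq C/\sqrt n$, so $\nu_1/\nu_k\leq1+C/\sqrt n$.
\end{proof}

\section{The Gaussian Limit}

In this section we prescribe the shape of an invariant body within distance $O(n^{-1/2})$ of the orbit of $I$. The directions transverse to this orbit are described by the Gram matrix, on which $-1$ acts trivially. This is why the prescribed shape need not be symmetric.

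\subsection{A Second Order Bound for the Action}

For a $\pi$-periodic function $\eta(t)=\sum_le^{2lJt}\eta_l$ with values in a Hermitian vector space, let
$$\Q(\eta)=\A(e^{-Jt}\eta)=\sum_{l\in\mathbb{Z}}\frac{|\eta_l|^2}{2l-1}.$$

\begin{lemma}\label{second order}
Let $0<\epsilon\leq1/2$. Let $v$ be a measurable antiperiodic function with values in $E$ such that $v(t)v(t)^T=(I+\eta(t))^2$, where $\eta(t)\in\s$ and $|\eta(t)|\leq\epsilon$. Then
$$\A(v)\leq d+\|\eta_+\|^2+\Q(\eta_-)+C\epsilon^{5/2}.$$
\end{lemma}

\begin{proof}
Note that $\eta$ is $\pi$-periodic. For a $\pi$-periodic function $r$, let
$$\D(r)=\|r\|^2-\A(e^{Jt}r)=\sum_l\frac{2l}{2l+1}|r_l|^2.$$
The coefficient in this sum vanishes for $l=0$ and lies in $[2/3,2]$ otherwise. Write $v=e^{Jt}(v_1+r)$ with $\av r=0$, and put $\xi=e^{-2Jt}\eta_-$. Then
$$\A(v)=d+\|\eta\|^2-\D(r)\quad\text{and}\quad\D(\xi)=\|\eta_-\|^2-\Q(\eta_-).$$
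So we must show that $\D(\xi)\leq\D(r)+C\epsilon^{5/2}$. Since $\D(\xi)\leq2\epsilon^2$, we may assume that $\D(r)\leq2\epsilon^2$, and hence that $\|r\|^2\leq3\epsilon^2$.

The hypothesis gives
\begin{equation}\label{gram}
(v_1+r)(v_1+r)^T=I+2e^{-Jt}\eta e^{Jt}+O(\epsilon^2).
\end{equation}
Averaging shows that $v_1v_1^T=I+O(\epsilon)$. Let $\pr$ be the orthogonal projection from the $d\times d$ matrices to $\s_-$. It commutes with left multiplication by $J$. Hence the map
$$T\colon E\to\s_-,\qquad T(X)=\pr(Xv_1^T)$$
is complex linear, and its norm is at most $1+C\epsilon$. Applying $\pr$ to \eqref{gram} gives
$$T(r)=\xi-b+O(|r|^2+\epsilon^2),$$
where $b=\frac12\pr(v_1v_1^T)=O(\epsilon)$ does not depend on $t$.

Let $r'$ equal $r$ where $|r|\leq\sqrt\epsilon$ and $0$ elsewhere. The set where $|r|>\sqrt\epsilon$ has normalized measure at most $3\epsilon$, and $\xi-b=O(\epsilon)$ everywhere. Therefore $\|T(r')-(\xi-b)\|\leq C\epsilon^{3/2}$. Since $\D$ ignores constants, has non-negative coefficients, and $T$ acts on each Fourier mode separately,
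$$\D(\xi)\leq\D(T(r'))+C\epsilon^{5/2}\leq\D(r')+C\epsilon^{5/2}.$$
Finally, $\|r'\|\leq\|r\|$ and $\av|r-r'|\leq\|r\|^2/\sqrt\epsilon\leq3\epsilon^{3/2}$. By the second bound in \eqref{bilinear}, $\D(r')\leq\D(r)+C\epsilon^{5/2}$.
\end{proof}

\subsection{Construction of Invariant Bodies}

\begin{definition}
A function $f\colon\C^m\to[0,\infty]$ with $f(0)=0$ is \emph{admissible} if $\Q(\eta)\leq2\av f(\eta)$ for every $\pi$-periodic step function $\eta$ with values in $\C^m$.
\end{definition}

We write $f^*(w)=\sup_\eta\left(\langle\eta,w\rangle-f(\eta)\right)$ for the Legendre transform with respect to the real inner product.

\begin{proposition}\label{construction}
If $m\leq k(k+1)/2$ and $f$ is admissible, then
$$\liminf_{n\to\infty}\rho(k,n)\geq2^{-m}\left(\int_{\C^m}e^{-f^*}d\gamma\right)^{-1}.$$
\end{proposition}

\begin{proof}
Identify $\C^m$ isometrically with a complex subspace of $\s_-$. Write $\eta\in\s$ as $\eta'+\eta''$, where $\eta'\in\C^m$ and $\eta''$ is orthogonal to $\C^m$, and let $F(\eta)=f(\eta')+\frac12|\eta''|^2$. The form $\Q$ is additive over orthogonal complex subspaces and is at most $\|\cdot\|^2$. Hence every $\pi$-periodic step function $\eta$ with values in $\s$ satisfies
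\begin{equation}\label{admissible}
\|\eta_+\|^2+\Q(\eta_-)\leq2\av F(\eta).
\end{equation}

Fix $R>0$ and let $\s_R=\{\eta\in\s\colon|\eta|\leq R,\ F(\eta)\leq R\}$. For $n\geq4R^2$, let $\mathcal{Y}$ be the set of matrices
$$Y=(I+\eta/\sqrt n)\,U,\qquad\eta\in\s_R,\quad U\in E,\quad UU^T=I.$$
The Gram matrix of $Y$ determines $\eta$, so we can define $\phi(Y)=d+F(\eta)/n$. Let $K_n$ be the convex body defined by $\mathcal{Y}$ and $\phi$ as in Lemma \ref{generators}. It is $O(n)$-invariant.

Let $v$ be an antiperiodic step function with values in $\mathcal{Y}$, and let $\epsilon=R/\sqrt n$. By Lemma \ref{second order} and \eqref{admissible},
$$\A(v)\leq d+\frac2n\av F(\eta)+C\epsilon^{5/2}\leq\frac{1+C\epsilon^{5/2}}{d}\left(\av\phi(v)\right)^2.$$
Lemma \ref{generators} gives $c(K_n)\geq\pi d/(1+C\epsilon^{5/2})$. Since $n\epsilon^{5/2}\to0$,
$$\sys(K_n)\geq(1-o(1))\,\frac{\Vol(B)}{\Vol(K_n)}.$$

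Taking $U=I$ in the definition of $K_n$, we see that for $x\in\s$ and $\eta\in\s_R$,
$$g_{K_n}(I+x/\sqrt n)\geq\frac{d+\langle\eta,x\rangle/n}{d+F(\eta)/n}.$$
Thus $g_{K_n}(I+x/\sqrt n)^{-dn}$ is at most $1$ (take $\eta=0$), and its upper limit is at most $e^{-F_R^*(x)}$, where $F_R^*(x)=\sup_{\eta\in\s_R}(\langle\eta,x\rangle-F(\eta))$. By Lemma \ref{volume}, \eqref{ball} and Fatou's lemma,
$$\liminf_{n\to\infty}\rho(k,n)\geq2^{-\ell/2}\left(\int_{\s}e^{-F_R^*}d\gamma\right)^{-1}.$$
As $R\to\infty$, $F_R^*(x)$ increases to $f^*(x')+\frac12|x''|^2$. The integral over $x''$ equals $2^{-(\ell-2m)/2}$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
(1) Let $\psi(w)=g_M(w)^2-\frac12|w|^2$ and $f=\psi^*$. Since $\psi$ is convex and positively homogeneous of degree $2$, it is non-negative. Thus $f\geq0$, $f(0)=0$ and $f^*=\psi$. The Legendre transform of $g_M^2$ is $h_M^2/4$, so
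\begin{equation}\label{convolution}
\tfrac14h_M(\eta+w)^2\leq f(\eta)+\tfrac12|w|^2\quad\text{for all }\eta,w\in\C^m.
\end{equation}

Given a $\pi$-periodic step function $\eta$, let $w$ be the continuous $\pi$-periodic function with Fourier coefficients $w_l=\eta_l/(2l-1)$. Then $\eta+w$ has coefficients $2l\eta_l/(2l-1)$, so its average is zero. Apply Theorem \ref{clarke} to $t\mapsto(\eta+w)(t/2)$. Since $c(M)=\pi$, the Cauchy-Schwarz inequality and \eqref{convolution} give
$$\sum_l\frac{l\,|\eta_l|^2}{(2l-1)^2}\leq\frac14\av h_M(\eta+w)^2\leq\av f(\eta)+\frac12\sum_l\frac{|\eta_l|^2}{(2l-1)^2}.$$
This says that $\Q(\eta)\leq2\av f(\eta)$, so $f$ is admissible. Finally,
$$\int_{\C^m}e^{-\psi}\,d\gamma=(2\pi)^{-m}\int_{\C^m}e^{-g_M(w)^2}dw=\frac{m!\,\Vol(M)}{(2\pi)^m}=\frac{2^{-m}}{\sys(M)},$$
and (1) follows from Proposition \ref{construction}.

\medskip
\noindent(2) Let $\Gamma^*\subseteq\R^m\subseteq\C^m$ be the dual cone. Let $f=0$ on $-\Gamma^*$ and $f=\infty$ elsewhere. Then $e^{-f^*}$ is the indicator function of $\Gamma+i\R^m$, whose Gaussian measure is $\gamma(\Gamma)$.

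To see that $f$ is admissible, let $\eta$ be a $\pi$-periodic step function with values in $-\Gamma^*$. Since $\Gamma^*\subseteq\Gamma$, we have $\langle\eta(t),\eta(t')\rangle\geq0$ for all $t$ and $t'$. As $\eta$ is real,
$$|\eta_{\pm l}|^2=\av_t\av_{t'}\langle\eta(t),\eta(t')\rangle\cos2l(t-t')\leq|\eta_0|^2.$$
Since $\sum_{l\geq1}2/(4l^2-1)=1$, it follows that
$$\Q(\eta)=-|\eta_0|^2+\sum_{l\geq1}\frac{2|\eta_l|^2}{4l^2-1}\leq0.$$
Now (2) follows from Proposition \ref{construction}.
\end{proof}

\section{Examples}

We end with one family to which Theorem \ref{main} applies and two examples that mark its limits.

\begin{example}[Confined particles]
Let
$$H=\sum_i\frac{|p_i|^2}{2m_i}+\sum_iU_i(|q_i|)+\sum_{i<j}U_{ij}(|q_i-q_j|),$$
where the masses $m_i$ are positive, the potentials are convex and non-decreasing on $[0,\infty)$, and each $U_i$ is unbounded. Every sublevel set of $H$ with non-empty interior is an $O(n)$-invariant convex body. By Theorem \ref{main}, its systolic ratio has a bound that is independent of the masses, the potentials, the energy and $n$.
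\end{example}

\begin{example}[The trace norm ball]
Let $K=\{X\in E\colon\tr(XX^T)^{1/2}\leq d\}$. Then $K$ contains $B$, and $I$ maximizes $\det(XX^T)$ on $K$, so $c(K)=\pi d$ by Lemma \ref{circle}. By Lemma \ref{volume}, $\Vol(K)=V_n$. Thus $\sys(K)\to2^{-\ell/2}$ as $n\to\infty$. So a body that is far from round can attain the bound of Theorem \ref{main} up to a factor independent of $n$.
\end{example}

\begin{example}[Permutation symmetry]
Let $M\subseteq\R^4$ be the counterexample of \cite{hko}, translated so that $0$ is in its interior. It has $\sys(M)=(3+\sqrt5)/5>1$. For $k=2$, let $K$ be the set of $X\in E$ whose columns $X_1,\ldots,X_n$ satisfy $\sum_jg_M(X_j)^2\leq1$. Then $c(K)=c(M)$ and $\sys(K)=\sys(M)^n$ \cite{hko-products}. This body is invariant under permutations of the columns. Hence Theorem \ref{main} is false if $O(n)$ is replaced by its subgroup of permutation matrices.
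\end{example}

\end{document}
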